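\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sn}[1]{\langle #1\rangle}
\def\a{\mathfrak a}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\n{\mathfrak n}
\def\m{\mathfrak m}
\def\tor{\mathfrak t}
\def\ep{\varepsilon}
\def\al{\alpha}

\begin{document}
\title[Slices for all maximal parabolic subalgebras]{Polynomiality and slices for all maximal parabolic subalgebras of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\q$ be the truncated maximal parabolic subalgebra of a simple Lie algebra $\g$ obtained by deleting the simple root $\al_s$. We prove that the Poisson centre $Y(\q)$ is polynomial except when $(\g,s)$ is $(E_8,2)$ or $(E_8,8)$. We also prove that $\q$ has a Weierstrass section if and only if it has an adapted pair, and that this fails in exactly six cases. This completes work of Fauquant-Millet and Lamprou. Finally, for every $N\ge13$ we exhibit non-maximal parabolic subalgebras of $\mathfrak{so}_N$ whose Poisson semicentre is not polynomial.
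\end{abstract}
\maketitle

\noindent Key words: Weierstrass sections, adapted pairs, parabolic subalgebras, Poisson centre.\\
AMS Classification: 17B35, 17B25, 16W22.

\section{Introduction}
The ground field $k$ is algebraically closed and has characteristic zero.

\subsection{} Let $\a$ be an algebraic Lie algebra, and view its symmetric algebra $S(\a)$ as the algebra of polynomial functions on $\a^*$. The Poisson centre $Y(\a)$ consists of the invariants of $\a$ in $S(\a)$. The Poisson semicentre $Sy(\a)$ is spanned by the semi-invariants. For $\xi\in\a^*$, the stabilizer $\a^\xi$ is the kernel of the form $\Phi_\xi(x,x')=\xi([x,x'])$. The least value of $\dim\a^\xi$ is the index $\ind\a$, and $\xi$ is regular when this value is attained.

\subsection{}\label{JS} A \emph{Weierstrass section}, or algebraic slice, is an affine subspace $y+V$ of $\a^*$ such that restriction is an isomorphism $Y(\a)\to k[y+V]$. For semisimple $\a$, Kostant obtained one from a principal $\mathfrak{sl}_2$-triple. The substitute for such a triple proposed in \cite{JL} is an \emph{adapted pair}: a semisimple $h\in\a$ together with a regular $y\in\a^*$ such that $(\ad h)y=-y$.

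\begin{theorem}[{\cite[Cor.~2.3]{JS}}] Suppose that $Sy(\a)=Y(\a)$ and that this algebra is polynomial. If $\a$ has an adapted pair, then it has a Weierstrass section.
\end{theorem}

When $Sy(\a)=Y(\a)$, a Weierstrass section meets a general coadjoint orbit once, and transversally \cite[Lemma 3.2]{FJ3}.

\subsection{}\label{known} Let $\g$ be simple, with simple roots $\al_1,\dots,\al_n$ numbered as in \cite{B}. Let $\p$ be the maximal parabolic subalgebra obtained by deleting $\al_s$. Its canonical truncation is $\q=[\p,\p]$, and $Sy(\p)=Y(\q)$.

Fauquant-Millet and Lamprou \cite{FL1} considered the cases in which $Y(\q)$ is polynomial by the criterion of \cite{FJ1}. They found an adapted pair in each of them except $(F_4,3)$, where a computer search showed that there is none. In \cite{FL2} they treated the remaining cases in types $B$, $D$, $E_6$, and the case $(E_7,3)$. Type $A$ had been settled in \cite{J3}, and the centralizer of a highest root vector, outside $E_8$, in \cite{PPY,J4}. In $E_8$ this centralizer is the case $(E_8,8)$, where Yakimova \cite{Y} showed that $Y(\q)$ is not polynomial.

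Altogether, adapted pairs and Weierstrass sections are known to exist outside the twelve cases
\[(F_4,3);\qquad (E_7,s),\ s=4,6,7;\qquad (E_8,s),\ s\ne3.\]
Among these, as far as we know, polynomiality had been decided only for $(F_4,3)$, $(E_8,8)$ and $(E_7,7)$, the last by Panyushev and Yakimova \cite{PY}.

\subsection{}\label{main} We settle all twelve cases.

\begin{theorem} Let $\q$ be the truncated maximal parabolic subalgebra attached to $(\g,s)$.
\begin{enumerate}
\item $Y(\q)$ is polynomial if and only if $(\g,s)$ is neither $(E_8,2)$ nor $(E_8,8)$.
\item The following are equivalent:
\begin{enumerate}
\item $\q$ has a Weierstrass section;
\item $\q$ has an adapted pair;
\item $(\g,s)$ is none of $(F_4,3)$, $(E_7,4)$, $(E_8,2)$, $(E_8,4)$, $(E_8,6)$, $(E_8,8)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The new sections are explicit, and the degrees of the generators are listed in Table II. We do not give a presentation of the two non-polynomial algebras.

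\subsection{}\label{orth} In types $A$ and $C$ the semicentre of every parabolic subalgebra is polynomial \cite{FJ1}. The only counterexample that we have found in the literature, in any type, is Yakimova's; see the introduction of \cite{FL2}. Once maximality is dropped, there are counterexamples in types $B$ and $D$ too.

\begin{theorem} Let $\p\subset\mathfrak{so}_N$ be the stabilizer of an isotropic flag. Suppose that three consecutive members of the flag have even dimensions $0<d_1<d_2<d_3$, and that $N-2d_2\ge5$. Then $Sy(\p)$ is not polynomial.
\end{theorem}

The dimensions $2,4,6$ give an example for each $N\ge13$. For flags with only two members, of even dimensions $d$ and $d+2$, polynomiality was proved in \cite{F} (with $d\le n-4$ in type $D_n$).

\subsection{} Our positive results, in Sections \ref{constr} and \ref{pos}, follow the strategy of \cite{J4,FL2}: a slice bounds the character of $Y(\q)$ from above, and this bound is compared with the lower bound of \cite{FJ1}. To reach the cases without an adapted pair, we allow some generators to restrict to squares of coordinates. The negative results occupy Sections \ref{nosec}--\ref{BD}. No computer calculation is used.

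\section{Truncated maximal parabolic subalgebras and their invariants}

\subsection{Notation} Let $\h$ be a Cartan subalgebra of $\g$, $\Delta=\Delta^+\sqcup\Delta^-$ the root system, $\pi$ the set of simple roots and $\varpi_i=\varpi_{\al_i}$ the fundamental weights. Fix Chevalley root vectors $x_\al$. For $A\subset\Delta$ let $\g_A$ be the span of the $x_\al$, $\al\in A$, and put $\n=\g_{\Delta^+}$.

Set $\pi'=\pi\setminus\{\al_s\}$. The \emph{level} of a root is its coefficient on $\al_s$. Let $R=\Delta^+\sqcup\Delta^-_{\pi'}$ be the set of roots of level $\ge0$, and let $\h'=\ker\varpi_s$. Then
\[\p=\h\oplus\g_R,\qquad \q=\h'\oplus\g_R .\]
We write $\xi_\al$ for the linear form dual to $x_\al$, $Q$ for the connected group of $\q$, $Y=Y(\q)$ and $\ell=\ind\q$.

By \cite{FJ2}, $Y=Sy(\q)=Sy(\p)$, and $Y$ has transcendence degree $\ell$. In particular $Y$ contains every factor in $S(\q)$ of each of its non-zero elements. We have $Y=\bigoplus_{w\ge0}Y_w$, where $Y_w$ has $\h$-weight $w\varpi_s$; we say that its elements have \emph{weight} $w$. A proper parabolic subalgebra has only constant invariants \cite[I, 7.9]{J2}, so $Y_0=k$. If $Y$ is polynomial, it therefore has free generators which are homogeneous for both weight and degree.

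\subsection{The bounds of Fauquant-Millet and Joseph}

\subsubsection{}\label{lower} Let $\g$ be of type $E_7$ or $E_8$. Extend the opposition involution of $\pi'$ to $\pi$ by fixing $\al_s$. For each of its orbits $\Gamma$ put
\[w_\Gamma=2\sum_{\al\in\Gamma}(\varpi_\al,\varpi_s)/(\varpi_s,\varpi_s).\]
By \cite[7.1]{FJ1} and \cite[II, Thm.~6.7]{J2}, there are $\ell$ orbits and, coefficientwise,
\begin{equation}\label{lb}
\sum_w\dim Y_w\,t^w\ \ge\ \prod_\Gamma(1-t^{w_\Gamma})^{-1}.
\end{equation}
The sum of the roots in $R$ is $\kappa\varpi_s$, where $\kappa=\sum_\Gamma w_\Gamma$. Table I is read off the inverse Cartan matrices.

\begin{center}
\begin{tabular}{|c|l|l|}\hline
$(\g,s)$& orbits $\Gamma$& $w_\Gamma$\\ \hline
$(E_7,4)$&$\{2\},\{6\},\{4\},\{1,3\},\{5,7\}$&$1,1,2,2,2$\\
$(E_7,6)$&$\{1\},\{7\},\{3\},\{6\},\{4\},\{2,5\}$&$1,1,2,2,3,4$\\
$(E_7,7)$&$\{2\},\{7\},\{4\},\{1,6\},\{3,5\}$&$2,2,4,4,6$\\
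$(E_8,1)$&$\{8\},\{1\},\{7\},\{6\},\{5\},\{4\},\{2,3\}$&$1,2,2,3,4,5,6$\\
$(E_8,2)$&$\{2\},\{1,8\},\{5\},\{3,7\},\{4,6\}$&$2,2,3,4,6$\\
$(E_8,4)$&$\{2\},\{4\},\{1,3\},\{5,8\},\{6,7\}$&$1,2,2,2,2$\\
$(E_8,5)$&$\{7\},\{5\},\{1,2\},\{6,8\},\{3,4\}$&$1,2,2,2,4$\\
$(E_8,6)$&$\{1\},\{3\},\{6\},\{7,8\},\{4\},\{2,5\}$&$1,2,2,2,3,4$\\
$(E_8,7)$&$\{8\},\{2\},\{7\},\{4\},\{1,6\},\{3,5\}$&$1,2,2,4,4,6$\\ \hline
\end{tabular}\\[2pt]
{\footnotesize Table I}
\end{center}

\subsubsection{}\label{three} We also need three parabolic subalgebras which satisfy the polynomiality criterion of \cite[Thm.~7.3]{FJ1}, recalled in \cite[2.2.3]{FL1}. Their semicentres are freely generated by elements with the following $\h$-weights and degrees \cite[5.4.2]{FJ1}.
\begin{enumerate}
\item $F_4$, $\pi'=\{\al_1,\al_2,\al_4\}$: weights $\varpi_3,2\varpi_3,4\varpi_3$, degrees $3,4,10$.
\item $D_4$, $\pi'=\{\al_2\}$: weights $2\varpi_1,2\varpi_3,2\varpi_4,\varpi_1+\varpi_3+\varpi_4$, degrees $2,2,2,3$.
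\item $D_5$, $\pi'=\{\al_2,\al_4,\al_5\}$: weights $2\varpi_1,\varpi_1+\varpi_3,2\varpi_3,2\varpi_3$, degrees $2,3,4,6$.
\end{enumerate}

\subsection{A sum rule}\label{sum} The next lemma is the analogue for weights of the degree inequality of \cite{OV,JS}.

\begin{lemma} If $Y$ is freely generated by $f_1,\dots,f_\ell$, of weights $w_1,\dots,w_\ell$, then $\sum w_i\le\kappa$.
\end{lemma}

\begin{proof}
Contract a constant volume form on $\q^*$ with the highest non-zero power of the Poisson bivector. The result is a polynomial $\ell$-form $\Pi$, semi-invariant of weight $\kappa$. At a general point $\xi$, both $\Pi$ and $df_1\wedge\dots\wedge df_\ell$ span $\bigwedge^\ell\q^\xi$. Hence $\Pi=g\,df_1\wedge\dots\wedge df_\ell$ for a rational semi-invariant $g$.

Suppose that $p$ is an irreducible factor of the denominator of $g$. Then $p\in Y$, and $Y/pY$ embeds in $S(\q)/(p)$. So at a general point of $\{p=0\}$ the $df_i$ have rank $\ell-1$ on the tangent space of this hypersurface. Their span also contains $dp$, which is non-zero and vanishes on that tangent space. Thus the $df_i$ are independent there, and $\Pi$ has a pole, which is absurd. So $g\in Y$, and its weight $\kappa-\sum w_i$ is non-negative.
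\end{proof}

\subsection{The Kostant cascade}\label{cascade} Let $\Delta_1=\Delta$. Given $\Delta_i$, let $\beta_i$ be its highest root, and let $\Delta_{i+1}$ be an irreducible component of largest rank of $\Delta_i\cap\beta_i^\perp$. Put $H_i^0=\{\al\in\Delta_i\mid \al(\beta_i^\vee)=1\}$. Then $\g_{H_i^0}\oplus kx_{\beta_i}$ is a Heisenberg algebra. Define $\Sigma_0=\q^*$ and
\[\Sigma_i=\{\xi\in\q^*\mid \xi(x_{\beta_j})\ne0\text{ and }\xi(\g_{H^0_j})=0\text{ for all }j\le i\}.\]
The root subgroups of $Q$ belonging to $\Delta_i$ preserve $\Sigma_{i-1}$. By the Heisenberg relations, $(x,\xi)\mapsto\exp(x)\xi$ is an isomorphism
\begin{equation}\label{heis}
\g_{H^0_i}\times\Sigma_i\ \xrightarrow{\ \sim\ }\ \{\xi\in\Sigma_{i-1}\mid\xi(x_{\beta_i})\ne0\}.
\end{equation}

By \cite{J1}, the algebra $S(\n)^\n$ is multiplicity free as an $\h$-module. It contains elements $a_1,a_2,\dots$ of weights
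\[\varpi_8,\varpi_1,\varpi_6,\varpi_4\ \ (E_8);\qquad \varpi_1,\varpi_6,\varpi_4\ \ (E_7);\qquad \varpi_1,2\varpi_4,2\varpi_3\ \ (F_4).\]
The weight of $a_i$ lies in $\beta_i+\sum_{j<i}\mathbb N\beta_j$. Applying \eqref{heis} along the rest of the cascade shows that the restriction of $a_i$ to $\Sigma_{i-1}$ is $x_{\beta_i}$ times a non-zero monomial in $x_{\beta_1},\dots,x_{\beta_{i-1}}$. Consequently $\Omega_i=\{a_1\cdots a_i\ne0\}$ is the product of $\Sigma_i$ and an affine space, and the elements of $Y$ are constant along the affine factor.

\section{The construction of a slice}\label{constr}
In this section $\g$ is of type $E_7$ or $E_8$.

\subsection{}\label{slice} Let $S,T$ be disjoint subsets of $R$ such that $S\cup\{\varpi_s\}$ is a basis of $\h^*$ and $|T|=\ell$. Put
\[O=R\setminus(S\cup T),\qquad y=\sum_{\gamma\in S}\xi_\gamma,\qquad V=\sum_{\tau\in T}k\xi_\tau .\]
Define $z\in\h$ and $h\in\h'$ by $\varpi_s(z)=1$, and $\gamma(z)=0$, $\gamma(h)=1$ for all $\gamma\in S$. Choose $T_0\subset T$. Set $m_\tau=2$ for $\tau\in T_0$ and $m_\tau=1$ for $\tau\in T\setminus T_0$.

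For $T_0=\emptyset$, the following lemma is the criterion of \cite[Lemma 6.11]{J4}.

\begin{lemma} Assume that:
\begin{enumerate}
\item $\Phi_\xi$ is non-degenerate on $\g_O$ for general $\xi=\sum_{\gamma\in S\cup T_0}t_\gamma\xi_\gamma$;
\item for each $\tau\in T_0$, some element of $\h$ takes an odd value on $\tau$ and even values on $\varpi_s$ and on $(S\cup T)\setminus\{\tau\}$;
\item the numbers $m_\tau\tau(z)$, $\tau\in T$, are the numbers $w_\Gamma$, up to order.
\end{enumerate}
Then restriction to $y+V$ is an isomorphism of $Y$ onto $k[x_\tau^{m_\tau}\mid\tau\in T]$. The generator corresponding to $\tau$ has weight $m_\tau\tau(z)$ and degree $m_\tau(1-\tau(h))$. If $T_0=\emptyset$, then $(h,y)$ is an adapted pair and $y+V$ is a Weierstrass section.
\end{lemma}

\begin{proof}
Take $\xi$ as in (1). Acting by the torus of $\h'$, we may assume that $\xi\in y+V$. For $\Phi_\xi$, the space $\h'$ is orthogonal to $\h'\oplus\g_O$ and perfectly paired with $\g_S$. So $\Phi_\xi$ is non-degenerate on $\h'\oplus\g_S\oplus\g_O$, the annihilator of $V$. It follows that $\xi$ is regular and that $(\ad\q)\xi\oplus V=\q^*$. Thus $Q(y+V)$ is dense, and restriction to $y+V$ is injective on $Y$.

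Let $f\in Y_w$ be homogeneous of degree $d$. A monomial of $f$ which survives restriction has the form $\prod_{\gamma\in S\cup T}x_\gamma^{n_\gamma}$, with $\sum n_\gamma\gamma=w\varpi_s$. By (2), $n_\tau$ is even for $\tau\in T_0$. Evaluating at $z$ and at $h$ gives
\[w=\sum_{\tau\in T}n_\tau\tau(z),\qquad d=\sum_{\tau\in T}n_\tau(1-\tau(h)).\]
So $Y$ embeds as a graded algebra in $k[x_\tau^{m_\tau}]$. By (3) and \eqref{lb} the embedding is onto. If $T_0=\emptyset$, then $y=\xi$ is regular.
\end{proof}

\subsection{Removing roots}\label{rules} Let $\Pf(O)$ be the Pfaffian of $\Phi_\xi$ on $\g_O$, a polynomial in the $t_\gamma$. Call two roots of $O$ \emph{partners} if their sum lies in $S\cup T_0$. We use two rules to replace $O$ by a subset $O'$ such that $\Pf(O')\ne0$ implies $\Pf(O)\ne0$. Condition (1) holds if repeated use of these rules empties $O$.

\subsubsection{Heisenberg sets} Fix $\gamma\in S\cup T_0$ and remove \emph{all} pairs of roots of $O$ with sum $\gamma$. These pairs are disjoint. If there are $N$ of them, the coefficient of $t_\gamma^N$ in $\Pf(O)$ is $\pm\Pf(O')$. We record this step as $(\gamma:\al,\al',\dots)$, meaning that the pairs are $\{\al,\gamma-\al\}$, $\{\al',\gamma-\al'\}$, and so on.

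\subsubsection{Blocks} Let $A,A'\subset O$ be disjoint and of equal size, and suppose that every partner of a root of $A$ lies in $A'$. Remove $A\cup A'$. Then $\Pf(O)=\pm\det(M)\Pf(O')$, where $M$ is the matrix of $\Phi_\xi$ on $\g_A\times\g_{A'}$. We record this step as $(A\mid A')$. Only two kinds of block occur, and $\det M\ne0$ for both.

In a block with $|A|=3$ we have $A=\{\mu-\gamma_i\}$ and $A'=\{\gamma_i+\gamma_j-\mu\mid i\ne j\}$. Here $\gamma_1,\gamma_2,\gamma_3\in S$ are mutually orthogonal, and $\mu$ is a root with $\mu(\gamma_i^\vee)=1$. (Compare the cyclic roots of \cite{FL2}.) The three corresponding copies of $\mathfrak{sl}_2$ generate from $x_\mu$ the module $k^2\otimes k^2\otimes k^2$. Up to normalization, $M$ is the matrix of $\ad\sum t_{\gamma_i}x_{-\gamma_i}$ between its two middle layers. Hence $\det M=\pm2t_{\gamma_1}t_{\gamma_2}t_{\gamma_3}$.

In a block with $|A|=5$, exactly three bijections $A\to A'$ send every root to a partner. The structure constants are $\pm1$, so $\det M$ is odd when all $t_\gamma=1$.

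\section{Types $E_7$ and $E_8$: the polynomial cases}\label{pos}

\subsection{Roots}\label{roots} We use the coordinates of \cite[Planche VII]{B}, identify $\h$ with $\h^*$, and abbreviate
\[ij=\ep_i+\ep_j,\qquad i\bar j=\ep_i-\ep_j,\qquad \bar ij=-\ep_i+\ep_j,\qquad \bar i\bar j=-\ep_i-\ep_j .\]
For $I\subset\{1,\dots,7\}$ of odd size, put
\[\sn I=\tfrac12\Big(\ep_8+\sum_{i\in I}\ep_i-\sum_{i\le7,\ i\notin I}\ep_i\Big),\qquad [I]=-\sn I .\]
The positive roots of $E_8$ are the $ji$ and $j\bar i$ with $i<j$, and the $\sn I$. The roots of $E_7$ are those orthogonal to $87$.

In $E_8$ we have $\varpi_1=2\ep_8$. For $4\le s\le7$,
\[\varpi_s=\begin{cases}\ep_{s-1}+\dots+\ep_7+(9-s)\ep_8&\text{in }E_8,\\ \ep_{s-1}+\dots+\ep_6+\frac{8-s}2(\ep_8-\ep_7)&\text{in }E_7.\end{cases}\]
For these $s$, the set $\Delta^-_{\pi'}$ of $E_n$ consists of
\[\bar ji,\ \bar j\bar i\ \ (i<j\le s-2),\qquad [I]\ \ (I\subset\{1,\dots,s-2\}),\qquad \bar ji\ \ (s-1\le i<j\le n-1).\]

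In each case below we give $S$, $T$, $z$ and the steps which empty $O$. The set $T_0$ is empty unless it is specified. The equations defining $z$ have a unique solution, so $S\cup\{\varpi_s\}$ is a basis. Condition (3) of Lemma \ref{slice} follows by evaluating $T$ at $z$ and comparing with Table I.

The blocks are removed first, in the order given. To check a block, note that $\al$ can have the partner $\gamma-\al$ only if $(\al,\gamma)=1$ and the level of $\gamma$ is at least that of $\al$. For $s\ge4$ we next remove the Heisenberg sets of $87$ (in $E_8$ only) and of $8\bar7$. This removes exactly the remaining positive roots which involve $\ep_7$ or $\ep_8$, and we do not list these two steps.

\subsection{The case $(E_8,5)$} Take
\begin{align*}
S&=\{87,\ 8\bar7,\ 65,\ 43,\ [123],\ \bar31,\ \bar64\},\\
T&=\{\bar74,\ 4\bar3,\ 6\bar5,\ 21,\ 2\bar1\},\qquad z=(-1,3,-1,1,-1,1,0,0).
\end{align*}
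There is one block,
\begin{equation}\label{X0}
(8\bar5,\ 76,\ \bar76\mid 8\bar6,\ 75,\ \bar75).
\end{equation}
The remaining steps are
\begin{gather*}
(65:6i,6\bar i,\ i\le4),\quad(43:4i,4\bar i,\ i\le2),\\
([123]:[1],[2],[3]),\quad(\bar31:\bar32),\quad(\bar64:\bar65).
\end{gather*}

\subsection{The cases $(E_7,7)$ and $(E_8,7)$} For $E_7$ take
\begin{align*}
S&=\{8\bar7,\ 65,\ [12345],\ \bar54,\ 32,\ \bar31\},\\
T&=\{6\bar5,\ [5],\ \bar41,\ [2],\ 3\bar2\},\qquad z=(3,-3,3,-1,-1,1,0,0).
\end{align*}
For $E_8$ add $87$ to $S$ and $\bar76$ to $T$, and keep $z$. The blocks are
\begin{gather*}
([4],\ \sn{156},\ \sn{123}\mid[1],\ \sn{456},\ \sn{234}),\\
(41,\ [234],\ [125],\ \sn{356},\ \sn1\mid\bar5\bar1,\ \bar4\bar3,\ \sn{124},\ \sn{23456},\ [3]).
\end{gather*}
Number the roots of the second $A'$ from $1$ to $5$. The roots of $A$ then have the sets of partners $\{1,2\}$, $\{1,3,4\}$, $\{2,3\}$, $\{3,5\}$, $\{4,5\}$, which allow three bijections. The remaining steps are
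\begin{gather*}
(65:6i,6\bar i,\ i\le4),\quad([12345]:\text{the eight remaining }[I]\text{ with }|I|=3),\\
(\bar54:\bar51,\bar52,\bar53),\quad(32:31,21,42,43),\quad(\bar31:\bar32).
\end{gather*}

\subsection{The cases $(E_7,6)$ and $(E_8,6)$} For $E_7$ take
\begin{align*}
S&=\{8\bar7,\ 64,\ 53,\ 5\bar3,\ [234],\ \bar42\},\\
T&=\{65,\ 6\bar5,\ 6\bar4,\ 2\bar1,\ \bar3\bar1,\ \bar2\bar1\},\qquad z=(-3,-1,0,-1,0,1,0,0).
\end{align*}
For $E_8$ add $87$ to $S$, replace $6\bar5$ by $\bar76$ in $T$, keep $z$, and put $T_0=\{\bar76\}$. The element $\ep_7+\ep_8$ gives condition (2). The blocks are
\begin{gather*}
([1],\ \sn{246},\ \sn{235}\mid[2],\ \sn{146},\ \sn{135}),\\
(5\bar4,\ 63,\ 6\bar3\mid\bar65,\ 43,\ 4\bar3),\qquad(\bar4\bar3,\ \bar43,\ 5\bar2\mid32,\ \bar32,\ 54).
\end{gather*}
The remaining steps are
\begin{gather*}
(64:6i,6\bar i,\ i\le2),\quad(53:51,5\bar1,52),\\
([234]:[3],[4],[123],[124],[134]),\quad(\bar42:21),
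\end{gather*}
followed in $E_8$ by $(\bar76:\bar75)$.

\subsection{The cases $(E_7,4)$ and $(E_8,4)$} For $E_7$ take
\begin{align*}
S&=\{8\bar7,\ 65,\ 42,\ 31,\ 3\bar1,\ \bar64\},\\
T&=\{43,\ 4\bar3,\ 4\bar2,\ [2],\ 6\bar5\},\qquad z=(0,-1,0,1,-1,1,0,0),
\end{align*}
and $T_0=\{[2]\}$. For $E_8$ add $87$ to $S$, replace $4\bar3$ by $\bar74$ in $T$, keep $z$, and put $T_0=\{[2],\bar74\}$. Condition (2) holds with $2\ep_8$ for $[2]$ and with $\ep_7+\ep_8$ for $\bar74$. The blocks are \eqref{X0}, in $E_8$ only, and
\[(\bar53,\ 61,\ 6\bar1\mid\bar63,\ 51,\ 5\bar1),\qquad(3\bar2,\ 41,\ 4\bar1\mid\bar43,\ 21,\ 2\bar1).\]
The remaining steps are
\[(65:6i,6\bar i,\ 2\le i\le4),\quad(3\bar1:32),\quad(\bar64:\bar65),\quad([2]:[1]),\]
followed in $E_8$ by $(\bar74:\bar73)$.

\subsection{The case $(E_8,1)$} Here $R$ consists of the positive roots and all $\pm\ep_i\pm\ep_j$ with $i<j\le7$. Take
\begin{align*}
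S&=\{8\bar7,\ \sn{127},\ \sn{347},\ \sn{567},\ 76,\ 54,\ 32\},\\
T&=\{87,\ \sn{1234567},\ \bar65,\ 5\bar4,\ \bar43,\ 3\bar2,\ \bar21\},\\
z&=\tfrac12(7,-5,5,-3,3,-1,1,1).
\end{align*}
The blocks are
\begin{gather*}
(7\bar6,\ \sn{125},\ \sn{345}\mid7\bar5,\ \sn{126},\ \sn{346}),\\
(\sn{12347},\ \sn{12567},\ \sn{34567}\mid\bar2\bar1,\ \bar4\bar3,\ \bar6\bar5),\\
(3\bar1,\ \bar42,\ \sn7,\ 5\bar3,\ \bar64\mid21,\ \sn{147},\ 43,\ \sn{367},\ 65).
\end{gather*}
In the last one the sets of partners are $\{1,2\}$, $\{2,3\}$, $\{1,3,5\}$, $\{3,4\}$, $\{4,5\}$, which again allow three bijections.

The Heisenberg set of $8\bar7$ now removes $8i,8\bar i,\bar7i,\bar7\bar i$ for $i\le6$, and the remaining $\sn I$ with $7\notin I$. Let $a$, $b$, $c$ run over $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ respectively. The last steps are
\begin{gather*}
(76:75\text{ and }7i,7\bar i,\ i\le4),\quad(\sn{127}:\sn{137},\sn{237},\sn{247},\sn{ac7},\sn{12bc7}),\\
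(\sn{347}:\sn{357},\sn{457},\sn{467},\sn{a34c7}),\quad(\sn{567}:\sn{ab567}),\\
(54:51,5\bar1,52,5\bar2,53),\quad(32:31).
\end{gather*}

\subsection{}\label{posprop} Lemma \ref{slice} now gives the following.

\begin{proposition} In the nine cases of Table II, $Y$ is polynomial, with generators of the weights and degrees shown. In the six cases with $T_0=\emptyset$, $(h,y)$ is an adapted pair and $y+V$ is a Weierstrass section.
\end{proposition}

\begin{center}
\begin{tabular}{|c|c|l|l|c|}\hline
$(\g,s)$&$\dim\q$&weights&degrees&$|T_0|$\\ \hline
$(E_7,4)$&79&$1,1,2,2,2$&$4,6,10,10,12$&1\\
$(E_7,6)$&90&$1,1,2,2,3,4$&$2,4,6,8,12,16$&0\\
$(E_7,7)$&105&$2,2,4,4,6$&$3,5,12,14,21$&0\\
$(E_8,1)$&169&$1,2,2,3,4,5,6$&$2,6,8,12,16,20,24$&0\\
$(E_8,4)$&141&$1,2,2,2,2$&$7,16,16,16,18$&2\\
$(E_8,5)$&143&$1,2,2,2,4$&$6,12,14,14,28$&0\\
$(E_8,6)$&150&$1,2,2,2,3,4$&$4,10,10,12,18,24$&1\\
$(E_8,7)$&164&$1,2,2,4,4,6$&$3,6,8,18,20,30$&0\\ \hline
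\end{tabular}\\[2pt]
{\footnotesize Table II}
\end{center}

As a check, the degrees in each row add up to $\frac12(\dim\q+\ell)$.

\section{Types $F_4$, $E_7$ and $E_8$: polynomial cases without a slice}\label{nosec}
Let $(\g,s)$ be one of $(F_4,3)$, $(E_7,4)$, $(E_8,4)$, $(E_8,6)$. Then $Y$ is polynomial, by \ref{three}(1) and Proposition \ref{posprop}.

\subsection{}\label{codim} We use the notation of \ref{cascade}. Put $r=3$ for $(E_8,4)$ and $r=2$ otherwise, and write
\[\beta=\beta_{r+1},\qquad a=a_{r+1},\qquad\Sigma=\Sigma_r,\qquad\Omega=\Omega_r .\]
The element $a$ is a highest weight vector of $S(\g)$, of weight $\varpi_s$ in type $E$ and $2\varpi_3$ in type $F_4$. So $a\in Y$. By its weight, and in type $F_4$ its degree $4$, it may be taken as one of the free generators. In particular $a$ is irreducible.

\begin{lemma} Every irreducible $Q$-stable closed subset $Z\subset\q^*$ of codimension at most $2$ meets $\Omega$.
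\end{lemma}

\begin{proof}
Otherwise, for some $i\le r$, $Z$ meets $\Omega_{i-1}$ but not $\Omega_i$. Then $Z\cap\Sigma_{i-1}$ has codimension at most $2$ in $\Sigma_{i-1}$, and $x_{\beta_i}$ vanishes on it. This set is stable under the root subgroups of $\Delta_{\pi'}\cap\Delta_i$, so the module which they generate from $x_{\beta_i}$ also vanishes on it. That module is spanned by coordinates of $\Sigma_{i-1}$. Its dimension, for $i=1,\dots,r$, is
\[3,3\ \text{ for }(F_4,3);\quad 3,6\ \text{ for }(E_7,4);\quad 5,3,6\ \text{ for }(E_8,4);\quad 3,10\ \text{ for }(E_8,6).\]
All these numbers exceed $2$, a contradiction.
\end{proof}

\subsection{}\label{quartic} Put $\Sigma'=\Sigma\cap\{a=0\}=\Sigma\cap\{x_\beta=0\}$ and $\lambda=\beta^\vee+\frac12\sum_{i\le r}\beta_i^\vee$. Inspection of the roots shows that every coordinate of $\Sigma'$ has $\lambda$-weight at most $1$. Equality holds exactly for the $x_{\beta_i}$ and for the $x_\al$ with $\al\in H^0_{r+1}\cup U$, where $U$ is given below.
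\[\begin{array}{|c|c|l|c|c|}\hline
(\g,s)&\beta&U&w&d\\ \hline
(F_4,3)&\ep_3+\ep_4&\ep_3-\ep_2,\ \ep_4-\ep_2&4&10\\
(E_7,4)&43&[1],\ [2]&2&10\\
(E_8,4)&43&[1],\ [2],\ \bar73,\ \bar74&2&16\\
(E_8,6)&65&\bar75,\ \bar76&2&10\\ \hline
\end{array}\]
In each row $w\varpi_s(\lambda)=d$ and $w\varpi_s(\beta^\vee)=4$, and $\al(\beta^\vee)=1$ for $\al\in H^0_{r+1}\cup U$.

Let $f\in Y$ have weight $w$ and degree $d$. By these equalities, $f|_{\Sigma'}$ is a quartic in the $x_\al$, $\al\in H^0_{r+1}\cup U$, with coefficients in $k[x_{\beta_1},\dots,x_{\beta_r}]$. It is invariant under the semisimple group $K$ whose roots are those of $\Delta_{\pi'}$ orthogonal to $\beta_1,\dots,\beta_r,\beta$.

The first two roots of $U$ are the coordinates of a vector $u$ in the standard module of a factor $SL_2$ of $K$. The roots of $H^0_{r+1}$ are the coordinates of an element of $k^N\otimes k^2$, on which $K$ acts through $SO_N\times SL_2$. In the four rows, $N=1,4,4,8$. Contracting this element with itself over $k^N$ gives a binary quadratic form $G$. By classical invariant theory, the quartic invariants are spanned by $\det G$ and $G(u)$, except in the case $(E_8,4)$.

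In that case a second factor $SL_2$ gives a vector $u'$ and a form $G'$ in the same way. The centre of $K$ forces even degree in each of $u$ and $u'$, and there is no invariant of bidegree $(2,2)$ in $u,u'$. So the only further quartic invariant is $G'(u')$.

Each of these quartics is an $\h$-weight vector. Its coefficient in $f|_{\Sigma'}$ is therefore a scalar multiple of a fixed monomial in the $x_{\beta_i}$.

\begin{lemma} In type $E$, one may choose among the free generators two elements $D,B$ such that $D|_{\Sigma'}=c^2\det G$ and $B|_{\Sigma'}=c'G(u)$, where $c,c'$ are non-zero monomials in the $x_{\beta_i}$.
\end{lemma}

\begin{proof}
Since $a$ is irreducible, the kernel of restriction from $Y$ to $\Sigma'$ is $aY$. So restriction is injective on the span of the generators of weight $w$ and degree $d$. By Table II, their number equals the number of quartics just listed. This gives $D$ and $B$. Since $\det G$ has $\h$-weight $2\beta$, its coefficient has $\h$-weight $2(\varpi_s-\beta)$. It is therefore proportional to the square of the monomial $a|_\Sigma/x_\beta$.
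\end{proof}

\subsection{}\label{nosecprop}
\begin{proposition} In these four cases $\q$ has neither a Weierstrass section nor an adapted pair.
\end{proposition}

\begin{proof}
By Theorem \ref{JS} it is enough to exclude a section. A section contains a point $\xi$ at which the generators vanish and have independent differentials. In type $F_4$, let $B$ be the generator of degree $10$. In all cases let $Z$ be the component of $\{a=B=0\}$ through $\xi$. It is smooth at $\xi$, has codimension $2$ and is $Q$-stable. By Lemma \ref{codim}, $Z\cap\Omega$ is the product of an affine space and a divisor $Z'$ of $\Sigma'$.

In type $F_4$ we have $N=1$, so $G(u)$ is a square. Hence $da\wedge dB$ vanishes on $Z\cap\Omega$, and so at $\xi$. This is a contradiction.

In type $E$, the vector $u$ does not vanish identically on the divisor $Z'$, but $G(u)$ does. So the binary form $G$ has a non-trivial zero over $k(Z')$, and $\det G$ is a square in this field. By Lemma \ref{quartic}, $D$ is a square in $k(Z)$. This is impossible, because $D$ belongs to a regular system of parameters of $Z$ at $\xi$.
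\end{proof}

\section{Type $E_8$: a second non-polynomial centre}\label{E82}
Let $(\g,s)=(E_8,2)$. Then $\ell=5$ and $\kappa=17$. We shall show that the invariants of small weight are too few for Lemma \ref{sum} to hold.

\subsection{}\label{restr} The level $0$ part of $\p$ is $\mathfrak{gl}(E)$, with $\dim E=8$. As $\mathfrak{sl}(E)$-modules, levels $1,2,3$ are $\bigwedge^3E$, $\bigwedge^6E$ and $E$. Denote the weights of $E$ by $e_{\pm1},\dots,e_{\pm4}$ and their sum by $\sigma$. The roots of levels $1,2,3$ are then $e_a+e_b+e_c$, $\sigma-e_a-e_b$ and $\sigma+e_a$, and $\varpi_2=3\sigma$.

For $i\le3$ let $\mu_i\in\h'$ take the value $\pm1$ on $e_{\pm i}$ and $0$ on the other $e_a$. Let $\tor$ be the span of the $\mu_i$. Its centralizer in $\g$ is $\tor\oplus D_4\oplus A_1$. The factor $D_4$ has central simple root $\al=e_4-e_{-4}$ and outer simple roots $e_i+e_{-i}+e_{-4}$, $i\le3$. For $i\le4$ let $\omega_i$ be a root vector of weight $\sigma-e_i-e_{-i}$. The factor $A_1$ is the one containing $\omega_4$. The centralizer $\p^\tor$ is the sum of $\tor$, the parabolic subalgebra \ref{three}(2) of $D_4$, and a Borel subalgebra of $A_1$.

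Let $k^2$ be the standard module of the $\mathfrak{sl}_2$ of $\al$, with weight basis $u_\pm$ and symplectic form $(u_+,u_-)=1$. The nilradical of the parabolic subalgebra of $D_4$ consists of three copies $\phi_i(k^2)$ at level $1$, the elements $\omega_1,\omega_2,\omega_3$, and one copy $v(k^2)$ at level $3$. By the Jacobi identity we may normalize these so that, for $\{i,j,l\}=\{1,2,3\}$,
\[[\phi_i(u),\phi_j(u')]=(u,u')\,\omega_l,\qquad[\omega_i,\phi_i(u)]=v(u).\]
Put $p_i=\phi_i(u_+)v(u_-)-\phi_i(u_-)v(u_+)$. Then $\ad\phi_j(u)$ kills $p_j$ and sends $p_i$ to $-\omega_lv(u)$. Let $X$ be the $\mathfrak{sl}_2$-invariant in $\mathfrak{sl}_2\otimes S^2(v(k^2))$, scaled so that $\ad\phi_j(u)X=-\frac12v(u)p_j$. The four generators of \ref{three}(2) are then
\[G_i=\omega_j\omega_l-p_i\quad(i\le3),\qquad F_0=\omega_1\omega_2\omega_3-\tfrac12\sum_i\omega_ip_i+X .\]
Put $F=F_0\omega_4$ and $G=G_1G_2G_3\omega_4^2$.

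Let $f\in Y$ be non-zero, of weight $w$ and degree $d$, and set $e=d-4w$. The restriction of $f$ to $(\p^*)^\tor=(\p^\tor)^*$ is a semi-invariant of $\p^\tor$. Since $\varpi_2$ is the weight of $\omega_1\omega_2\omega_3\omega_4$, comparison of weights gives
\begin{equation}\label{expand}
f|_{(\p^*)^\tor}=\sum_{0\le j\le w/2}F^{w-2j}G^j\,\psi_j(\mu_1,\mu_2,\mu_3),
\end{equation}
with each $\psi_j$ homogeneous of degree $e$.

Let $\xi_t\in\p^*$ take the value $1$ on $\omega_1,\dots,\omega_4$ and $v(u_+)$, a fixed multiple of $t$ on $x_{-\al}$, and $0$ on $\h$ and the other root spaces. Choose the multiple so that $X(\xi_t)=t$. The restriction of $f$ to $\xi_t+\tor^*$ is
\[\bar f=\sum_j(1+t)^{w-2j}\psi_j .\]
The level $2$ part $\omega$ of $\xi_t$ is a symplectic form, and $\xi_t$ is fixed by a subgroup $Sp_6$ with Cartan subalgebra $\tor$. Hence $\psi_j\in k[c_1,c_2,c_3]$, where the $c_i$ are the elementary symmetric functions of $\mu_1^2,\mu_2^2,\mu_3^2$.

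\subsection{}\label{lemD5}
\begin{lemma} As a polynomial in $\nu=\mu_1-\mu_2$, $\mu_1+\mu_2$ and $\mu_3$, the function $\psi_j$ has degree at most $2j$ in $\nu$.
\end{lemma}

\begin{proof}
Let $\tor'$ be spanned by $\mu_1+\mu_2$ and $\mu_3$. Its centralizer is $\tor'\oplus D_5\oplus A_1$, where $A_1$ is as before and $D_5$ has simple roots
\[e_3+e_{-3}+e_{-4},\quad\al,\quad e_2+e_{-2}+e_{-4},\quad e_1-e_2,\quad e_{-1}-e_{-2}.\]
So $\p$ meets $D_5$ in the parabolic subalgebra \ref{three}(3). The four generators of its semicentre restrict to polynomials in $G_1,G_2,G_3,F_0,\nu$. By their weights and degrees, these restrictions are multiples of $G_3$, $F_0$, $G_1G_2$ and $G_1G_2\nu^2$. Restricting $f$ first to $(\p^*)^{\tor'}$, we see that \eqref{expand} is a polynomial in these four elements and in $\omega_4$, $\mu_1+\mu_2$, $\mu_3$. The lemma follows.
\end{proof}

\subsection{}\label{lemC4} For the second constraint we take a lowest term, in the manner of \cite{PPY}.

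\begin{lemma} One has $\bar f\ne0$. If $t^m\psi$ is the lowest term of $\bar f$ in $t$, then $\psi$ has total degree at most $m$ as a polynomial in $c_1,c_2,c_3$.
\end{lemma}

\begin{proof}
The form $\Phi_\omega$ pairs level $i$ with level $2-i$. It is non-degenerate on level $1$, because $\omega\wedge\colon\bigwedge^3E\to\bigwedge^5E$ is bijective. Also $\omega$ has an open $GL(E)$-orbit. Hence $\p^\omega=\mathfrak{sp}_8\ltimes E$, with $E$ at level $3$.

Let $f_\bullet$ be the lowest homogeneous term of $\eta\mapsto f(\omega+\eta)$. Taking lowest terms in the equations of semi-invariance shows that $f_\bullet$ is constant along $(\ad\p)\omega$ and invariant under $\p^\omega$. Thus $f_\bullet$ is a non-zero element of $Y(\mathfrak{sp}_8\ltimes E)$.

Let $\eta$ be supported on levels $0$ and $3$. Every monomial of $f$ has total level $8w$. So every term of $f(\omega+\eta)$ has bidegree $(e+m,2m)$ in these two levels, for some $m$. Such a term contributes only to the coefficient of $t^m$ in $\bar f$, and $f_\bullet$ gives the term with least $m$. It therefore suffices to show that the restriction of $f_\bullet$ to $\xi_t-\omega+\tor^*$ is a non-zero element of $k[t,tc_1,tc_2,tc_3]$.

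Let $v_0\in E^*$ be the level $3$ part of $\xi_t$. Its $Sp_8$-orbit is dense, and its stabilizer $\mathfrak s$ is the centralizer of the long root vector $x_{-\al}$ in $\mathfrak{sp}_8$. The group $\exp E$ translates $\mathfrak{sp}_8^*\times\{v_0\}$ along the annihilator of $\mathfrak s$. Hence $f_\bullet(\,\cdot\,,v_0)$ is a non-zero element of $Y(\mathfrak s)$. By \cite[Section 4]{PPY}, $Y(\mathfrak s)$ is freely generated by the derivatives, with respect to $x_\al$, of the four non-trivial coefficients of the characteristic polynomial of $\mathfrak{sp}_8$. These restrict to non-zero multiples of $t,tc_1,tc_2,tc_3$, which are algebraically independent.
\end{proof}

\subsection{}\label{E82prop}
\begin{proposition} For $(E_8,2)$ the algebra $Y$ is not polynomial.
\end{proposition}

\begin{proof}
By Lemma \ref{lemC4}, the restriction \eqref{expand} is injective on $Y$. In particular $e$ is even and non-negative.

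Suppose that $e>0$. By Lemma \ref{lemD5}, $\psi_0$ lies in $k[\mu_1+\mu_2,\mu_3]\cap k[c_1,c_2,c_3]=k$, so $\psi_0=0$. By Lemma \ref{lemC4}, $\bar f$ vanishes at $t=0$, so $\sum_j\psi_j=0$. At least two of the $\psi_j$ with $j\ge1$ are therefore non-zero, whence $w\ge4$. If moreover $w\le5$, then
\[\bar f=(1+t)^{w-4}\,t\,(2+t)\,\psi_1 .\]
Lemma \ref{lemC4} makes $\psi_1$ a multiple of $c_1$, $c_2$ or $c_3$. But $c_2$ and $c_3$ have degree $4$ in $\nu$, so Lemma \ref{lemD5} forces $e=2$. We have proved that
\[e\ge2\ \Longrightarrow\ w\ge4,\qquad\qquad e\ge4\ \Longrightarrow\ w\ge6 .\]

Suppose that $Y$ has five free generators, homogeneous for weight and degree. Those with $e=0$ restrict into $k[F,G]$, so there are at most two of them. Those with $e\le2$ restrict into $k[F,G,c_1]$, so there are at most three. The weights thus add up to at least $1+1+4+6+6=18$. Since $\kappa=17$, this contradicts Lemma \ref{sum}.
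\end{proof}

\section{Type $E_8$: adapted pairs in the non-polynomial cases}

\subsection{}\label{defect} Let $(h,y)$ be an adapted pair for $\q$. After conjugation, $h\in\h'$, and $y$ is supported on roots $\gamma$ with $\gamma(h)=1$. Applying a $\mathbb Q$-linear retraction $k\to\mathbb Q$ to the coordinates of $h$, we may assume that $h$ is rational. By \emph{cancelling} we mean deleting two numbers with sum $1$ from the list of eigenvalues of $h$ on $\q$.

\begin{lemma} Suppose that, after some cancelling, the list consists of $\ell$ numbers $\le0$ and of couples $c\pm x$ with $c\le0\le x$. Then:
\begin{enumerate}
\item $c+x>\frac12$ for every couple;
\item all eigenvalues of $h$ on $\q^y$ are $<\frac12$;
\item each $m>\frac12$ occurs in the list at most as often as $1-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\q/\q^y$ the form $\Phi_y$ pairs the eigenspaces of $m$ and $1-m$ perfectly. So the number of eigenvalues $<\frac12$, minus the number of eigenvalues $>\frac12$, is the same for $\q$ and for $\q^y$. For $\q$ it is at least $\ell$, with equality only if (1) holds. For $\q^y$ it is at most $\ell$, with equality only if (2) holds. Finally (2) implies (3).
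\end{proof}

\subsection{}\label{ap2}
\begin{proposition} For $(E_8,2)$ there is no adapted pair.
\end{proposition}

\begin{proof}
We use the notation of \ref{roots}. Here $\varpi_2=\frac12(1,1,1,1,1,1,1,5)$, and $\beta_1,\dots,\beta_4$ are $87$, $8\bar7$, $65$, $43$. Suppose that $(h,y)$ is as in \ref{defect}, so that $\dim\q^y=5$.

The level $3$ part of $\q$ is an ideal of dimension $8$, so $y$ does not vanish on it. By the Weyl group of $\pi'$ and \eqref{heis}, we may assume that $y\in\Sigma_1$. (The element $x$ of \eqref{heis} commutes with $h$.) If $y$ vanished on the seven level $2$ root vectors of $E_7$, these would lie in $\q^y$. So in the same way we may assume that $y\in\Sigma_2$. The coordinates of $h$ then satisfy $h_8=1$, $h_7=0$ and $h_1+\dots+h_6=-5$.

The roots $ij$ with $i,j\le6$ span a copy of $\bigwedge^2k^6$, which $\Phi_y$ pairs only with $\mathfrak{sl}_6+\h'$. On it $y$ is a skew form. If this form had rank at most $2$, its $GL_6$-orbit would have codimension at least $6$, giving $\dim\q^y\ge6$. Rank $6$ would give $h_1+\dots+h_6=3$. So the rank is $4$. Conjugating by $SL_6$, we may assume that the roots of positive level in the support of $y$ are exactly $87,8\bar7,65,43$, and that
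\[h=(-\tfrac72+p,\ -\tfrac72-p,\ \tfrac12-m,\ \tfrac12+m,\ \tfrac12-m',\ \tfrac12+m',\ 0,\ 1),\qquad p,m,m'\ge0 .\]

Cancel $H^0_1,\dots,H^0_4$, cancel $\beta_1,\dots,\beta_4$ against four zeros, and cancel the pairs $\{\bar73,\bar74\}$, $\{\bar75,\bar76\}$, $\{[1],[2]\}$. There remain the numbers $0,0,0,-3,-7$ and twelve couples:
\begin{gather*}
\pm2p,\quad\pm2m,\quad\pm2m',\quad\pm(m+m'),\quad\pm|m-m'|,\\
-\tfrac72\pm p,\quad-\tfrac72\pm m,\quad-\tfrac72\pm m',\\
-4\pm(p+m),\quad-4\pm(p+m'),\quad-4\pm|p-m|,\quad-4\pm|p-m'|.
\end{gather*}
By Lemma \ref{defect}(1), $p\ne m,m'$. Moreover the roots $\bar71$ and $[3]$ have the eigenvalues $p-\frac72$ and $m-\frac72$, both $>\frac12$. Call two roots of $R$ partners if their sum is in the support of $y$. The root $[7]$ has eigenvalue $-3$, so it is not in the support.

Suppose that $p\ne\frac92$. Then $\bar71$ and $\bar72$ are not in the support. The partners of $\bar71$ are among
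\[8\bar1,\qquad7\bar j\ \ (2\le j\le6),\qquad 3\bar1,\quad4\bar1,\quad5\bar1,\quad6\bar1 .\]
These are the unique partners of $71$, $8j$, $41$, $31$, $61$, $51$ respectively. Adding to $x_{\bar71}$ a suitable combination of the latter root vectors gives an element of $\q^y$. So $p-\frac72$ is an eigenvalue of $h$ on $\q^y$, contrary to Lemma \ref{defect}(2).

Suppose that $p=\frac92$. Then $m,m'\ne\frac92$, so $[3],\dots,[6]$ are not in the support. The partners of $[3]$ are among
\[\sn{356},\qquad\sn i\ \ (i\le6),\qquad3\bar1,\quad3\bar2 .\]
These are the unique partners of $\sn{124}$, $8\bar7-\sn i$, $41$, $42$ respectively. As before, $m-\frac72$ is an eigenvalue on $\q^y$, a contradiction.
\end{proof}

\subsection{}\label{ap8}
\begin{proposition} For $(E_8,8)$ there is no adapted pair.
\end{proposition}

\begin{proof}
Here $\ell=8$. Suppose that $(h,y)$ is an adapted pair. Then $y$ vanishes on the central element $x_{\beta_1}$, and $\q/kx_{\beta_1}=E_7\ltimes\mathbf{56}$. Recall from \cite{R} that for a semi-direct product $\mathfrak l\ltimes M$ with $M$ abelian, the stabilizer of $(\zeta,v)\in\mathfrak l^*\oplus M^*$ has dimension $\operatorname{codim}\mathfrak lv+\dim(\mathfrak l^v)^{\zeta}$, where $\zeta$ is restricted to $\mathfrak l^v$.

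The restriction $v$ of $y$ to $\mathbf{56}$ lies in the null cone. The orbits there have dimensions $0,28,45,55$, and the last has stabilizer $F_4\ltimes\mathbf{26}$ \cite{H}. So $v$ lies in the last orbit, and $y$ restricts to a form on $F_4\ltimes\mathbf{26}$ with a stabilizer of dimension $6$.

Conjugating inside the stabilizer of the line $kv$, we may write $h=h_0+h_1$. Here $h_1$ is dominant in a Cartan subalgebra of $F_4$, and $h_0$ defines the gradings
\[E_7=\mathbf{27}_2\oplus(E_6\oplus k)_0\oplus\mathbf{27}_{-2},\qquad\mathbf{56}=\mathbf1_3\oplus\mathbf{27}_1\oplus\mathbf{27}_{-1}\oplus\mathbf1_{-3}.\]
The $\mathbf{26}$ of the stabilizer has degree $-2$. Identify each root of $F_4$ with its value on $h_1$. After cancelling, there remain $0$ (five times), $-2,-2,-3$, the couples $\pm\al$ for the positive roots $\al$, and the couples $-2\pm\al$ for the short positive roots. By Lemma \ref{defect}, there is an inclusion of multisets
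\begin{equation}\label{incl}
\{\al-1\}\sqcup\{\al-3\mid\al\text{ short}\}\ \subset\ \{0,0,0,0,0,2,2,3\}\sqcup\{\al\}\sqcup\{\al+2\mid\al\text{ short}\},
\end{equation}
where $\al$ runs over the positive roots. In particular every positive root is $\ge1$, and every short positive root is $\ge3$.

The restriction of $y$ to $\mathbf{26}$ is supported on short roots of value $3$, and such roots must be simple. Its $F_4$-orbit has codimension at most $6$, whereas the orbit of an extremal weight vector has codimension $10$. Hence both short simple roots occur, and $\al_3=\al_4=3$.

Let $\theta$ be the highest root. The three largest roots are $\theta$, $\theta-\al_1$ and $\theta-\al_1-\al_2$. The largest short root is $\theta-\al_1-\al_2-3$. So these three roots are also the three largest numbers on the right of \eqref{incl}. As $\theta-1$ occurs on the left, $\al_1=1$. Then $\theta-2$ occurs on the left, so $\al_2=1$.

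Now $4$ occurs twice on the left, from $\al_1+\al_2+\al_3=5$ and from the short root $\al_2+\al_3+\al_4=7$. It occurs only once on the right, from $\al_2+\al_3$. This contradicts \eqref{incl}.
\end{proof}

\subsection{Proof of Theorem \ref{main}} By \ref{known}, only the twelve cases listed there need be considered. Proposition \ref{posprop} and \ref{three}(1) give polynomiality in ten of them. It fails in the other two, by Proposition \ref{E82prop} and \cite{Y}. This proves (1).

In six of the ten polynomial cases, Proposition \ref{posprop} gives an adapted pair and a Weierstrass section. In the other four, neither exists, by Proposition \ref{nosecprop}. The two non-polynomial cases cannot have a Weierstrass section, and they have no adapted pair by Propositions \ref{ap2} and \ref{ap8}. This proves (2). \qed

\section{Types $B$ and $D$}\label{BD}
We prove Theorem \ref{orth}. Now $\g=\mathfrak{so}(E)$ with $\dim E=N$, and $\p$ is the stabilizer of the given flag. Let $\m$ be the nilradical of $\p$, so that $\p^*=\g/\m$. Let $U_1\subset U_2\subset U_3$ be the three consecutive members of the flag.

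\subsection{} For $\xi\in\g$, let $A_i$ be the skew form $(\xi u,u')$ on $U_i$, and $P_i$ its Pfaffian. Then $P_i$ lies in $Sy(\p)$, with degree $d_i/2$ and weight $\lambda_i=\ep_1+\dots+\ep_{d_i}$. Regard $A_i^{-1}$ as an element of $\bigwedge^2U_i$. The product $\pi_i=P_iA_i^{-1}$ is polynomial in $\xi$.

For $\eta\in\bigwedge^2E$, let $\|\eta\|$ be the value at $(\bigwedge^2\xi)\eta$ of the natural quadratic form of $\bigwedge^2E$. Put
\[C=\|P_1\pi_2-P_2\pi_1\|,\qquad C'=\|P_2\pi_3-P_3\pi_2\| .\]

\begin{lemma}
\begin{enumerate}
\item $C$ and $C'$ lie in $Sy(\p)$. The element $C$ has weight $2\lambda_1+2\lambda_2$ and degree $d_1+d_2+2$.
\item $P_2$ divides $P_3^2C-P_1^2C'$, but does not divide $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=2,3$, the rational function $\|A_i^{-1}-A_{i-1}^{-1}\|$ on $\g$ has degree $2$ and is invariant under the parabolic subgroup. Let $W$ be the $A_i$-orthogonal of $U_{i-1}$ in $U_i$. Then $A_i^{-1}-A_{i-1}^{-1}\in\bigwedge^2W$. So the function depends only on $A_i$ and on the products $(\xi u,\xi u')$ with $u,u'\in W$. These do not change when an element of $\m$ is added to $\xi$. Indeed $\m U_i\subset U_{i-1}$, the space $U_i$ is isotropic, and $\xi W\perp U_{i-1}$. Thus the function descends to $\p^*$, which gives (1).

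Modulo $P_2$ we have $C\equiv P_1^2\|\pi_2\|$ and $C'\equiv P_3^2\|\pi_2\|$. This gives the first assertion of (2). For the second, choose $\xi$ such that $A_1$ is non-degenerate, $A_2$ has a two-dimensional radical $L$, and $\xi L$ is a non-degenerate plane in $U_2^\perp$. Then $P_2=0$ and $\pi_2$ spans $\bigwedge^2L$, so $C\ne0$ at $\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{orth}} Semi-invariants of $\p$ are highest weight vectors of $S(\g)$. So their weights are dominant and lie in the root lattice, and only the constants have weight zero. The coefficient of $\ep_1$ therefore defines a positive grading of $Sy(\p)$. In this grading $P_1,P_2,P_3$ are linearly independent elements of degree $1$.

Suppose that $Sy(\p)$ is polynomial. Then $P_1,P_2,P_3$ belong to a system of free generators. By the lemma, $P_3^2C$ lies in the ideal $(P_1^2,P_2)$ of $Sy(\p)$, and hence so does $C$. Write
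\[C=P_1^2f+P_2g,\qquad f,g\in Sy(\p),\]
with $f$ of weight $2\lambda_2$ and degree $d_2+2$.

Let $\p_2$ be the stabilizer of $U_2$. As a highest weight vector of weight $2\lambda_2$, the element $f$ is a semi-invariant of $\p_2$. So $f\in S([\p_2,\p_2])$, and $f$ is fixed by $L'=SL_{d_2}\times SO_{N-2d_2}$. It therefore lies in the symmetric algebra of the largest $L'$-stable subspace of $\p\cap[\p_2,\p_2]$.

Both $\mathfrak{sl}_{d_2}$ and $\mathfrak{so}_{N-2d_2}$ are simple, since $N-2d_2\ge5$. Neither is contained in $\p$, because $\p$ preserves $U_1$ and $U_3$. So the subspace in question is the nilradical of $\p_2$, and $f\in S(\n)^\n$. This algebra is multiplicity free \cite{J1}, so $f$ is a multiple of $P_2^2$, which has degree $d_2$. Hence $f=0$ and $P_2$ divides $C$, contrary to the lemma. \qed

\begin{thebibliography}{PPY}
\bibitem[B]{B} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.
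\bibitem[F]{F} F. Fauquant-Millet, Weierstrass sections for some truncated parabolic subalgebras, arXiv:1907.11755.
\bibitem[FJ1]{FJ1} F. Fauquant-Millet and A. Joseph, Semi-centre de l'alg\`ebre enveloppante d'une sous-alg\`ebre parabolique d'une alg\`ebre de Lie semi-simple, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 155--191.
\bibitem[FJ2]{FJ2} F. Fauquant-Millet and A. Joseph, La somme des faux degr\'es -- un myst\`ere en th\'eorie des invariants, Adv. Math. \textbf{217} (2008), 1476--1520.
\bibitem[FJ3]{FJ3} F. Fauquant-Millet and A. Joseph, Adapted pairs and Weierstrass sections, arXiv:1503.02523.
\bibitem[FL1]{FL1} F. Fauquant-Millet and P. Lamprou, Slices for maximal parabolic subalgebras of a semisimple Lie algebra, arXiv:1511.03542.
\bibitem[FL2]{FL2} F. Fauquant-Millet and P. Lamprou, Polynomiality for the Poisson centre of truncated maximal parabolic subalgebras, J. Lie Theory \textbf{28} (2018), 1063--1094.
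\bibitem[H]{H} S. J. Haris, Some irreducible representations of exceptional algebraic groups, Amer. J. Math. \textbf{93} (1971), 75--106.
\bibitem[J1]{J1} A. Joseph, A preparation theorem for the prime spectrum of a semisimple Lie algebra, J. Algebra \textbf{48} (1977), 241--289.
\bibitem[J2]{J2} A. Joseph, On semi-invariants and index for biparabolic (seaweed) algebras, I, J. Algebra \textbf{305} (2006), 487--515; II, J. Algebra \textbf{312} (2007), 158--193.
\bibitem[J3]{J3} A. Joseph, Slices for biparabolic coadjoint actions in type $A$, J. Algebra \textbf{319} (2008), 5060--5100.
\bibitem[J4]{J4} A. Joseph, Compatible adapted pairs and a common slice theorem for some centralizers, Transform. Groups \textbf{13} (2008), 637--669.
\bibitem[JL]{JL} A. Joseph and P. Lamprou, Maximal Poisson commutative subalgebras for truncated parabolic subalgebras of maximal index in $\mathfrak{sl}_n$, Transform. Groups \textbf{12} (2007), 549--571.
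\bibitem[JS]{JS} A. Joseph and D. Shafrir, Polynomiality of invariants, unimodularity and adapted pairs, Transform. Groups \textbf{15} (2010), 851--882.
\bibitem[OV]{OV} A. I. Ooms and M. Van den Bergh, A degree inequality for Lie algebras with a regular Poisson semi-center, J. Algebra \textbf{323} (2010), 305--322.
\bibitem[PPY]{PPY} D. Panyushev, A. Premet and O. Yakimova, On symmetric invariants of centralisers in reductive Lie algebras, J. Algebra \textbf{313} (2007), 343--391.
\bibitem[PY]{PY} D. Panyushev and O. Yakimova, Symmetric invariants related to representations of exceptional simple groups, arXiv:1609.01914.
\bibitem[R]{R} M. Ra\"\i s, L'indice des produits semi-directs $E\times_\rho\g$, C. R. Acad. Sci. Paris S\'er. A \textbf{287} (1978), 195--197.
\bibitem[Y]{Y} O. Yakimova, A counterexample to Premet's and Joseph's conjectures, Bull. Lond. Math. Soc. \textbf{39} (2007), 749--754.
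\end{thebibliography}
\end{document}
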